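\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Der}{\mathop{\rm Der}\nolimits}
\newcommand{\GL}{\mathop{\rm GL}\nolimits}
\newcommand{\one}{{\mathbf1}}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
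\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{On complete left-symmetric algebras\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A finite dimensional left-symmetric algebra is complete if all right
multiplications are nilpotent over the algebraic closure of the ground field.
Gichev proved that a real or complex complete algebra has a unique canonical
decomposition: for exactly one Cartan subalgebra, the left multiplications and
the adjoint representation have the same root subspaces. We prove this over
every field of characteristic different from $2$ and $3$, finite and imperfect
fields included. We also extend to these fields Auslander's theorem that the
underlying Lie algebra is solvable. In characteristics $2$ and $3$ we obtain the
unique decomposition if the Lie algebra is solvable or restrictable; its
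analogue for Cartan subalgebras of the $p$-envelope holds for all primes without
such an assumption. In positive characteristic Cartan subalgebras need not be
conjugate, and the canonical one may contain no regular element. It is
constructed by explicit linear algebra.
\end{abstract}

Let $\fg$ be an algebra of finite dimension $n$ over a field $\bbF$. Put
$L(x)y=xy$, $R(x)y=yx$, and $\ad(x)y=[x,y]=xy-yx$. The algebra is {\it
left-symmetric} if
\begin{equation}\label{lrep}
L([x,y])=[L(x),L(y)]
\end{equation}
for all $x,y\in\fg$. Then the commutator is a Lie bracket. Adjoining an identity
element we get the space $\fg_\one=\bbF\one+\fg$, on which the Lie algebra $\fg$
has the faithful representation
$$
\rho(x)\one=x,\qquad \rho(x)y=xy\quad(y\in\fg).
$$
The operators $\rho(x)$ define affine vector fields on the hyperplane
$\one+\fg$. Let $k$ be the algebraic closure of $\bbF$. We call $\fg$ {\it
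complete} if these fields span the tangent space at each $k$-point, that is, if
$I+R(y)$ is invertible for all $y\in\fg\otimes k$. Equivalently, all these
$R(y)$ are nilpotent; for infinite $\bbF$ it is enough to check the nilpotency
for $y\in\fg$. Over $\mathbb R$ and $\mathbb C$ this is the completeness of the
corresponding left invariant affine structure (see \cite{Hel},
\cite[Proposition~1]{Gi}, \cite{Se}).

A Cartan subalgebra $\fh$ of the Lie algebra $\fg$ defines two decompositions of
$\fg\otimes k$ into root subspaces (generalized weight spaces), one for $L$ and
one for $\ad$. If they are the same, then we say, after Gichev, that the
decomposition is {\it canonical}, and we apply the same word to $\fh$. Denoting
the semisimple part of an operator $X$ by $X_s$, we may write the condition as
\begin{equation}\label{canon}
L(x)_s=\ad(x)_s\qquad\mbox{for all }x\in\fh\otimes k.
\end{equation}
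The main theorem of \cite{Gi} states that a complete algebra over $\mathbb R$ or
$\mathbb C$ has exactly one canonical Cartan subalgebra. It was applied to
simple left-symmetric algebras in \cite{Gi} and by Burde \cite{Bu}. Its proof
uses the simply transitive Lie group of affine transformations with Lie algebra
$\rho(\fg)$, the solvability of this group (Auslander \cite{Au}), and the
conjugacy of Cartan subalgebras. The passage to other fields of characteristic
$0$ is routine. In characteristic $p$ there is no such group in general, the
theorems of Lie and Levi fail, and Cartan subalgebras of a complete algebra may
have different dimensions. We know of no earlier version of either Gichev's or
Auslander's theorem in positive characteristic.

Section~1 provides a substitute for the group. We show that every point of the
affine space is fixed by exactly one maximal torus of the $p$-envelope of
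$\rho(\fg)$, and that all these tori have the same dimension. In Section~2 we
deduce that the Lie algebra of a complete algebra is solvable if $p>3$. This is
the only place where the classification of simple modular Lie algebras and the
inequality $p>3$ are needed. The main result is Theorem~\ref{main} in Section~3:
the canonical decomposition exists and is unique over any field of
characteristic other than $2$ and $3$, with no bound on the dimension. For
$p=2,3$ we prove it for solvable and for restrictable Lie algebras, and we do
not know whether this assumption can be dropped. It is not needed if the Cartan
subalgebra is taken in the $p$-envelope (Proposition~\ref{envel}). Section~4
contains a converse and two examples.

Throughout, $p$ is the characteristic of $\bbF$. A {\it subalgebra} of $\fg$ is
a subspace closed under the product $xy$; subalgebras of a complete algebra are
complete. A {\it Cartan subalgebra} is a nilpotent Lie subalgebra which equals
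its normalizer or, equivalently, its Fitting null component in the adjoint
representation.

\section{Tori of the $p$-envelope}

In this section and the next one, $\bbF=k$ and $p>0$. We use the following
standard facts on restricted Lie algebras (see \cite[Chapter~2]{SF}). An element
$H$ is {\it toral} if $H^p=H$. A {\it torus} is an abelian restricted subalgebra
consisting of semisimple elements. Its toral elements form an $\bbF_p$-form of
it, on which the weights of restricted representations take values in $\bbF_p$.
The semisimple part of $X$ lies in the span of the powers $X^{p^i}$, and the
semisimple elements of an abelian restricted algebra form a torus. Any torus of
a restricted quotient is the image of a torus. By Jacobson's formula,
$(X+Y)^p-X^p-Y^p$ is a linear combination of commutators in $X$ and $Y$. The
greatest dimension of a torus in $\fa$ is denoted by $\mu(\fa)$.

It is convenient not to fix an origin. Let $E$ be a vector space of dimension
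$n+1$, $V\subset E$ a subspace of dimension $n$, and $\cA\ne V$ a coset of $V$.
A Lie algebra $\fl$ of linear maps $E\to V$ is called {\it simply transitive} if
\begin{equation}\label{eval}
\fl\to V,\qquad X\mapsto Xa,
\end{equation}
is bijective for each $a\in\cA$. Thus $\fg$ is complete if and only if
$\rho(\fg)$ is simply transitive for $E=\fg_\one$, $V=\fg$, $\cA=\one+\fg$.

Let $\fl$ be simply transitive and let $\fp$ be its {\it $p$-envelope}, the
restricted subalgebra of $\mathfrak{gl}(E)$ generated by $\fl$. It is spanned by
the operators $X^{p^i}$ with $X\in\fl$, $i\ge0$. Since $\ad(X^p)=\ad(X)^p$, we
have
\begin{equation}\label{comm}
[\fp,\fp]\subseteq\fl,\qquad \fp E\subseteq V.
\end{equation}
For $a\in\cA$ set $\fs_a=\{X\in\fp\colon Xa=0\}$, and let $\ft_a$ be the set of
semisimple elements of $\fs_a$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm(a)] $\fp=\fl\oplus\fs_a$ as a vector space, the restricted algebra
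$\fs_a$ is abelian, and $\ft_a$ is a torus.
\item[\rm(b)] The map (\ref{eval}) is an isomorphism of $\fs_a$-modules.
\item[\rm(c)] Each torus of $\fp$ is contained in $\ft_a$ for some $a\in\cA$.
\end{itemize}
\end{lemma}
\begin{proof}
The direct sum comes from the bijectivity of (\ref{eval}), and
$[\fs_a,\fs_a]\subseteq\fs_a\cap\fl=0$ by (\ref{comm}). If $D\in\fs_a$ then
$[D,X]a=D(Xa)$, which is (b). The weight spaces of a torus in $E$ with nonzero
weights lie in $V$. Hence the zero weight space is not contained in $V$, and so
it meets $\cA$.
\end{proof}

Put $r=\mu(\fp)$ and
$$
U=\{a\in\cA\colon\dim\ft_a=r\}.
$$
By Lemma~\ref{basic}(c), $U$ is not empty. Let $\cT$ be the set of tuples
$(a,H_1,\dots,H_r)$, where $a\in U$ and $H_1,\dots,H_r$ is a basis of $\ft_a$
consisting of toral elements.\footnote{This is a variant, with a marked fixed
point, of the scheme of tori of Farnsteiner and Voigt; see \cite{FV} and
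\cite[Section~1]{BFS}.}

\begin{lemma}\label{cover}
The set $U$ is an affine open subset of $\cA$, and $\cT\to U$ is a finite
\'etale Galois covering with the group $\GL_r(\bbF_p)$.
\end{lemma}
\begin{proof}
The determinant of (\ref{eval}) is a polynomial on $\cA$ without zeroes, hence a
constant. So the inverse of (\ref{eval}) is polynomial in $a$. Choose a basis of
a complement to $\fl$ in $\fp$ and project it to $\fs_a$ along $\fl$. We get a
basis $D_1(a),\dots,D_m(a)$ of $\fs_a$ which is polynomial in $a$, and
$D_j(a)^p=\sum_lc_{jl}(a)D_l(a)$ with polynomials $c_{jl}$. As $\fs_a$ is
abelian, $\sum_j\xi_jD_j(a)$ is toral if and only if
$$
\xi_l-\sum_jc_{jl}(a)\xi_j^p=0,\qquad l=1,\dots,m.
$$
The Jacobian matrix of this system with respect to $\xi$ is the identity.
Therefore the variety of all tuples $(a,H_1,\dots,H_r)$ with $a\in\cA$ and toral
$H_i\in\fs_a$ is affine and \'etale over $\cA$.

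For $\lambda\in\bbF_p^r$ the operator $(\sum\lambda_iH_i)^{p-1}$ is an
idempotent, so its rank is locally constant on this variety. The subset $\cT$ is
defined by the condition that the rank is positive for all $\lambda\ne0$. Thus
$\cT$ is a union of connected components; it is affine and \'etale over $\cA$,
and its image $U$ is open. The group $\GL_r(\bbF_p)$ acts simply transitively on
each fibre of $\cT\to U$. The map from the affine variety $\cT/\GL_r(\bbF_p)$ to
$U$ is \'etale and bijective, hence an isomorphism.
\end{proof}

The next proof uses the toral switching of Winter, Wilson and Premet (see
\cite[Section~2.1]{PS}). What matters for us is that the switching can be
performed along an affine line.

\begin{lemma}\label{curve}
Let $a\in U$. The vectors $\gamma'(0)$, where $\gamma\colon k\to U$ runs over
the polynomial maps with $\gamma(0)=a$, span $V$.
\end{lemma}
\begin{proof}
Let $V^\alpha$ and $\fl^\alpha$ be the weight spaces of $\ft_a$. If $v\in V^0$
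then $\ft_a$ annihilates the line $a+kv$, so this line lies in $U$. By
Lemma~\ref{basic}(b), $V^\alpha=\fl^\alpha a$. It remains to obtain $Xa$ modulo
$V^0$, where $\alpha\ne0$ and $0\ne X\in\fl^\alpha$.

The kernel $\ft'$ of $\alpha$ is a torus of dimension $r-1$ commuting with $X$.
Choose a toral $H\in\ft_a$ with $[H,X]=X$. The span $\fz$ of
$X^p,X^{p^2},\dots$ is an abelian restricted algebra which commutes with $X$ and
with $\ft_a$. For $s\in k$ and $Z\in\fz$, Jacobson's formula gives
$$
(H+sX+Z)^p=H+sX+s^pX^p+Z^p.
$$
Hence $H+sX+Z$ is toral if
\begin{equation}\label{artin}
Z-Z^p=s^pX^p.
\end{equation}
The solutions of (\ref{artin}) form a closed subgroup of the vector group
$k\times\fz$, and its projection to $k$ is \'etale. The identity component is a
connected unipotent group of dimension one, so it is isomorphic to the additive
group of $k$. Thus there are polynomials $s(u)$, $Z(u)$ satisfying (\ref{artin})
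such that $s(0)=0$, $Z(0)=0$, $s'(0)\ne0$. By (\ref{artin}), $Z'(u)=0$. Set
$$
H_u=H+s(u)X+Z(u),\qquad \gamma(u)=(I-H_u^{p-1})a\in\cA.
$$
The toral element $H_u$ commutes with $\ft'$, and it does not belong to $\ft'$
since $[H_u,X]=X$. So $\ft'+kH_u$ is a torus of dimension $r$. It annihilates
$\gamma(u)$, whence $\gamma(u)\in U$. Clearly, $\gamma(0)=a$. Differentiating
$H_u\gamma(u)=0$ at $u=0$ and using $HXa=Xa$, we see that $H$ annihilates
$\gamma'(0)+s'(0)Xa$. The torus $\ft'$ annihilates both summands. Therefore this
vector lies in $V^0$.
\end{proof}

\begin{theorem}\label{tori}
For every $p>0$ and every simply transitive $\fl$ we have $U=\cA$. Consequently,
all maximal tori of $\fp$ have the same dimension, and each $a\in\cA$ is
annihilated by exactly one of them, namely $\ft_a$.
\end{theorem}
\begin{proof}
The complement of a nonempty affine open subset of $\cA$ is empty or of pure
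codimension one. By Lemma~\ref{cover}, $\cA\setminus U$ is therefore the zero
set of a square-free polynomial $Q$. For a polynomial map $\gamma\colon k\to U$,
the polynomial $Q\circ\gamma$ has no zeroes and is constant. Lemma~\ref{curve}
shows that $dQ=0$ on $U$, hence everywhere. Then $Q$ is a $p$th power. Being
square-free, it is constant. The other assertions follow from
Lemma~\ref{basic}(c).
\end{proof}

\section{Solvability of the Lie algebra}

Consider two properties of a restricted Lie algebra $\fa$:
\begin{itemize}
\item[{\tt(t1)}] each torus of $\fa$ is contained in a torus of dimension
$\mu(\fa)$;
\item[{\tt(t2)}] the centralizer of each nonzero toral element of $\fa$ is
solvable.
\end{itemize}
The algebra $\fp$ satisfies {\tt(t1)} by Theorem~\ref{tori}; property {\tt(t2)}
will come from an induction.

\begin{lemma}\label{hered}
Each of the properties {\tt(t1)}, {\tt(t2)} passes from $\fa$ to any restricted
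ideal $\fb$ and to $\fa/\fb$.
\end{lemma}
\begin{proof}
Since tori act diagonally, the centralizer of a torus of $\fa$ maps onto the
centralizer of its image in $\fa/\fb$. Toral elements of $\fa/\fb$ lift to toral
elements. This proves {\tt(t2)} for $\fa/\fb$; for $\fb$ it is clear.

Let $\ft'\subseteq\fb$ be a torus of dimension $\mu(\fb)$. Its centralizer maps
onto $\fa/\fb$. Lifting a torus of dimension $\mu(\fa/\fb)$ to this centralizer
and adding $\ft'$, we get $\mu(\fa)\ge\mu(\fb)+\mu(\fa/\fb)$. Hence, for any
torus $\ft$ of dimension $\mu(\fa)$, the tori $\ft\cap\fb$ and $(\ft+\fb)/\fb$
have dimensions $\mu(\fb)$ and $\mu(\fa/\fb)$. If $\fa$ satisfies {\tt(t1)},
then any torus of $\fb$, as well as a lift of any torus of $\fa/\fb$, lies in
such a $\ft$.
\end{proof}

For a simple Lie algebra $S$, let $S_p$ be the restricted subalgebra of $\Der S$
generated by $\ad S\cong S$. We need three known results. The notation for
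algebras of Cartan type is that of \cite{St}.
\begin{itemize}
\item[(A)] (Block \cite{Bl}.) A nonabelian minimal ideal of a Lie algebra is
isomorphic to $S\otimes\cO$, where $S$ is simple and
$\cO=k[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$, $m\ge0$.
\item[(B)] (Premet \cite{Pr}; see also \cite[Chapter~9]{St}.) If $p>3$, $S$ is
simple and $\mu(S_p)=1$, then $S$ is isomorphic to $\mathfrak{sl}_2$,
$W(1;\underline1)$, or $H(2;\underline1)^{(2)}$.
\item[(C)] (Premet and Strade \cite{PS4}; cf.\ \cite{St6} for $p>7$.) Let $p>3$,
let $S$ be simple, and let $\ft\subseteq S_p$ be a torus of dimension
$\mu(S_p)$. Suppose that the $1$-section $\sum_{i\in\bbF_p}S^{i\alpha}$ is
solvable for each root $\alpha$. Then the centralizer of $\ft$ in $S$ is zero,
and $S$ is either a special algebra $S(m;\underline n;\Phi(\tau))^{(1)}$,
$m\ge3$, or a Block algebra $L(A,0,f)$.
\end{itemize}
Here $A$ is a finite dimensional $\bbF_p$-space, $f\colon A\times A\to k$ is an
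alternating $\bbF_p$-bilinear map, and $L(A,0,f)$ has the basis $X_a$, $a\in
A\setminus\{0\}$, with
\begin{equation}\label{block}
[X_a,X_b]=f(a,b)X_{a+b},\qquad X_0=0.
\end{equation}

\begin{lemma}\label{simple}
Let $p>3$ and let $S$ be a simple Lie algebra such that $S_p$ satisfies
{\tt(t1)} and {\tt(t2)}. Then $S=S_p$ and $\mu(S)=1$. Moreover, $S$ contains a
copy of $\mathfrak{sl}_2$ and a nonzero toral element whose centralizer is
abelian.
\end{lemma}
\begin{proof}
By Engel's theorem, $\mu(S_p)\ge1$. Suppose that $\mu(S_p)\ge2$. For a torus of
this dimension, the kernel of any root contains a nonzero toral element. By
{\tt(t2)}, all $1$-sections are solvable. Thus (C) applies to every such torus,
and none of them contains a nonzero element of $S$. By {\tt(t1)}, $S$ has no
nonzero toral element. We show that this is false for both families in (C).

The algebra $S(m;\underline n;\Phi(\tau))^{(1)}$ contains the vector field
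$x_1\partial_1-x_2\partial_2$ (see \cite[Section~6.3]{St}), which is toral. The
simple algebra $S=L(A,0,f)$ acts faithfully by derivations of the group algebra
$k[A]$ with the basis $e^b$, $b\in A$:
$$
X_ae^b=f(a,b)e^{a+b},\qquad X_a^pe^b=f(a,b)^pe^b.
$$
Let $J$ be the augmentation ideal of $k[A]$ and $S_0$ its stabilizer in $S$. An
element $X=\sum c_aX_a$ belongs to $S_0$ if and only if $\sum c_af(a,b)=0$ for
all $b$. In this case $\sum c_a^pX_a^p=0$, and $X^p\in S$ by Jacobson's formula.
Thus $S_0$ is closed under $p$th powers. Take $a,b$ with $f(a,b)\ne0$. Then
$X=X_{a+b}-X_a-X_b$ lies in $S_0$ and
$$
X(e^b-1)=f(a,b)e^{a+b}(e^b-1).
$$
So $X$ has the eigenvalue $f(a,b)$ on $J/J^2\cong A\otimes k$. It is not
nilpotent, and therefore $S_0$ contains a nonzero toral element.

Hence $\mu(S_p)=1$ and $S$ is one of the three restricted algebras in (B). For
$\mathfrak{sl}_2$ the assertions are clear. In $W(1;\underline1)$ the fields
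$\partial$, $x\partial$, $x^2\partial$ span $\mathfrak{sl}_2$, and the toral
element $x\partial$ spans its centralizer. In $H(2;\underline1)^{(2)}$ the
Hamiltonians $x^2$, $xy$, $y^2$ span $\mathfrak{sl}_2$, and the centralizer of
the toral element $xy$ is spanned by the commuting Hamiltonians $(xy)^i$, $1\le
i\le p-2$.
\end{proof}

\begin{theorem}\label{solv}
If $p>3$ then every simply transitive Lie algebra is solvable.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $H\in\fp$ be a
nonzero toral element. Then $E'=\ker H$ is a proper subspace of $E$ which meets
$\cA$. By Lemma~\ref{basic}(b), the centralizer $\fl'$ of $H$ in $\fl$ is mapped
bijectively onto $V\cap E'$ by (\ref{eval}) for each $a\in\cA\cap E'$. So $\fl'$
acts faithfully on $E'$ as a simply transitive algebra, and it is solvable. By
(\ref{comm}), the centralizer of $H$ in $\fp$ is solvable too. Thus $\fp$
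satisfies both {\tt(t1)} and {\tt(t2)}.

Suppose that $\fp$ is not solvable. Then it has a nonabelian chief factor $\fj$,
and $\fj=S\otimes\cO$ by (A). Let $\fq$ be the image of $\fp$ in $\Der\fj$. We
identify $\fj$ with the ideal $\ad\fj$ of $\fq$. Let $\fm$ be the maximal ideal
of $\cO$. The restricted subalgebra generated by $\fj$ is a restricted ideal of
$\fq$, and its action on $\fj/(S\otimes\fm)=S$ maps it onto $S_p$. By
Lemma~\ref{hered}, $S$ satisfies the assumptions of Lemma~\ref{simple}. Since
$S$ is restricted, $\fj$ is closed under $p$th powers. Since $S\otimes\fm$
consists of nilpotent operators, $\mu(\fj)=1$. In particular, $r\ge1$.

{\it The case $r\ge2$.} By Lemma~\ref{simple}, there is a nonzero toral $H\in
S\otimes1$ whose centralizer $C$ in $\fj$ is abelian. Lift $H$ to a toral
$\tilde H\in\fp$ and include $\tilde H$ in a torus $\ft$ of dimension $r$. Let
$\fj^\alpha$ be the weight spaces of $\ft$. As $\fj=[\fj,\fj]$ and $H\in\fj^0$,
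the element $H$ is a sum of brackets $[x,y]$ with $x\in\fj^\alpha$,
$y\in\fj^{-\alpha}$. These brackets lie in $C$ and so commute. Hence one of
them, $z=[x,y]$, is not nilpotent. For it $\alpha(\tilde H)\ne0$, since
otherwise $x,y\in C$ and $z=0$. The elements $z_s$ and $H$ generate a torus of
$\fj$, so $z_s$ is a nonzero multiple of $H$. Therefore $z$ acts invertibly on
$\fj^{\pm\alpha}$.

Put $\fb=\sum_{i\in\bbF_p}\fj^{i\alpha}$. If a term of the derived series of
$\fb$ contains $z$, then it contains $[z,\fj^{\pm\alpha}]=\fj^{\pm\alpha}$, and
so the next term contains $z$. Thus $\fb$ is not solvable. But $\fb$ is
annihilated by $\ker\alpha$, which contains a nonzero toral element as $r\ge2$.
So $\fb$ lies in the image of the centralizer of this element in $\fp$. This
contradicts {\tt(t2)}.

{\it The case $r=1$.} By Lemma~\ref{cover} and Theorem~\ref{tori}, $\cT\to\cA$
is an \'etale Galois covering with the cyclic group $\bbF_p^*$ of order prime to
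$p$. The ring $k[\cA]$ is factorial and its units are constant, so the covering
is trivial by Kummer theory. Hence there is a polynomial map $a\mapsto H(a)$,
where $H(a)$ is a toral element spanning $\ft_a$.

Let $e,h,f$ be the standard basis of a copy of $\mathfrak{sl}_2$ in $\fj$.
Choose preimages $X_0,X_1\in\fp$ of $e,f$ and a power $q>n$ of $p$, and put
$Y(s)=(X_0+sX_1)^q$. This is a semisimple element, and it has the eigenvalue
$(2\sqrt s)^q$ on $\fj$. Let $s\ne0$. Since $r=1$, the element $Y(s)$ is a
nonzero multiple of a toral one. Therefore $Y(s)^p=\varphi(s)Y(s)$ with a
nonzero rational function $\varphi$. Fix $a_0\in\cA$. The point
$$
a(s)=\bigl(I-\varphi(s)^{-1}Y(s)^{p-1}\bigr)a_0\in\cA
$$
is annihilated by $Y(s)$. So $Y(s)=u(s)H(a(s))$, where $u$ is again a rational
function. The eigenvalues of $H(a(s))$ on $\fj$ lie in $\bbF_p$, whence
$$
u(s)^{p-1}=(4s)^{q(p-1)/2}.
$$
Then the order of $u$ at $s=0$ equals $q/2$, which is impossible since $q$ is
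odd.
\end{proof}

\begin{remark}\rm
A related use of the monodromy of tori is due to Chang \cite{Ch}, who derives
the solvability of a restricted Lie algebra from the assumption that its toral
stabilizer is a $p$-group. That assumption is not available here in advance,
because the affine space has \'etale Galois coverings with groups such as
$\mathop{\rm SL}_2(\bbF_p)$.
\end{remark}

\section{The canonical decomposition}

In this section $\fg$ is a complete left-symmetric algebra. If $p>0$, we apply
the notation of Section~1 to $\fl=\rho(\fg\otimes k)$.

Over $\mathbb R$ and $\mathbb C$, the equivalence of (a) and (c) below is
\cite[Lemma~3]{Gi}, and the implication (b)~$\Rightarrow$~(c) is Scheuneman's
theorem \cite{Sc} that nilpotent simply transitive groups are unipotent (see
also \cite{Se}).

\begin{lemma}\label{crit}
For any $p$ and any Cartan subalgebra $\fh$ of $\fg$, the following are
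equivalent:
\begin{itemize}
\item[\rm(a)] $\fh$ is canonical;
\item[\rm(b)] $\fh\fh\subseteq\fh$;
\item[\rm(c)] $\rho(x)_s\one=0$ for all $x\in\fh\otimes k$.
\end{itemize}
The implications {\rm(c) $\Rightarrow$ (a) $\Rightarrow$ (b)} do not require the
completeness.
\end{lemma}
\begin{proof}
We may assume that $\bbF=k$. The semisimple part of the commutation with
$\rho(x)$ is the commutation with $\rho(x)_s$. Hence
$[\rho(x)_s,\rho(y)]=\rho(\ad(x)_sy)$ for $x,y\in\fg$. Applying this to $\one$,
we get
\begin{equation}\label{point}
\rho(x)_s\one=0\quad\Longrightarrow\quad \ad(x)_s=\rho(x)_s|_\fg=L(x)_s.
\end{equation}
So (c) implies (a). If (a) holds, then $\fh$ is the Fitting null component of
$L(\fh)$, which is $L(\fh)$-invariant; this is (b).

Assume (b). Let $k\one+\fh=N_0\oplus N_1$ be the Fitting decomposition for the
nilpotent Lie algebra $\rho(\fh)$. Both summands are invariant, each $\rho(x)$
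is nilpotent on $N_0$, and $N_1=\rho(\fh)N_1\subseteq\fh$. Write $\one=a+e$ with
$a\in N_0$, $e\in N_1$. Then $e=\rho(e)a+\rho(e)e$, and comparing the components
in $N_1$ we get $ee=e$. As $R(e)$ is nilpotent, $e=0$. Thus $\one\in N_0$, which
is (c).
\end{proof}

Let $p>0$ and let $x_1,\dots,x_n$ be a basis of $\fg$. Set\footnote{The
operators $D(x)$ measure the failure of $\fg$ to be restricted in the sense of
Dzhumadil'daev \cite{Dz}.}
\begin{gather*}
D(x)=L(x)^p-L\bigl(L(x)^{p-1}x\bigr),\qquad
\fc(\fg)=\bigcap_{i=1}^n\ker D(x_i)^n,\\
\fn(\fg)=\{y\in\fg\colon\ \ad(z_1)\cdots\ad(z_n)y=0\ \mbox{ for all }\
z_1,\dots,z_n\in\fc(\fg)\}.
\end{gather*}
The formation of both subspaces commutes with extensions of the field.

\begin{lemma}\label{core}
The space $\fc(\fg)\otimes k$ is the common kernel of $\ft_\one$ in $\fg\otimes
k$; in particular, $\fc(\fg)$ does not depend on the basis. Both $\fc(\fg)$ and
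$\fn(\fg)$ are subalgebras, the Lie algebra $\fc(\fg)$ is nilpotent, and
$\fc(\fg)\subseteq\fc(\fn(\fg))$.
\end{lemma}
\begin{proof}
Let $\bbF=k$. The operator $\psi_i=\rho(x_i)^p-\rho(L(x_i)^{p-1}x_i)$ lies in
$\fs_\one$ and restricts to $D(x_i)$ on $\fg$. Let $\fs'$ be the restricted
algebra generated by all $\psi_i$. By (\ref{comm}) and Jacobson's formula,
$\rho(\fg)+\fs'$ is a restricted subalgebra, so it equals $\fp$. Hence
$\fs'=\fs_\one$, and the torus $\ft_\one$ is generated by the $(\psi_i)_s$. This
proves the first assertion.

By Lemma~\ref{basic}(b),
\begin{equation}\label{deriv}
[T,\rho(x)]=\rho(Tx),\qquad T\in\fs_\one,\ x\in\fg.
\end{equation}
So $\ft_\one$ acts by derivations of the product, and $\fc(\fg)$ is a
subalgebra. If $z\in\fc(\fg)$ then $\rho(z)$ commutes with $\ft_\one$. This
torus is maximal by Theorem~\ref{tori}; therefore $\rho(z)_s\in\ft_\one$. By
(\ref{point}), $\ad(z)_s$ is a derivation of the product which vanishes on
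$\fc(\fg)$. Engel's theorem shows that $\fc(\fg)$ is a nilpotent Lie algebra and
that $\fn(\fg)$ is its Fitting null component, i.e., the common kernel of the
derivations $\ad(z)_s$. Thus $\fg'=\fn(\fg)$ is a subalgebra containing
$\fc(\fg)$.

The $p$-envelope of $\fg'$ in $\mathfrak{gl}(\fg'_\one)$ consists of
restrictions of elements of $\fp$ which preserve $\fg'_\one$. Suppose that the
restriction $T'$ of such an element $T$ is semisimple and $T'\one=0$. Then $T'$
is also the restriction of $T_s$, and $T_s\in\ft_\one$. So $T'$ vanishes on
$\fc(\fg)$. By the first assertion for $\fg'$, $\fc(\fg)\subseteq\fc(\fg')$.
\end{proof}

\begin{lemma}\label{reduc}
The algebras $\fg$ and $\fn(\fg)$ have the same canonical Cartan subalgebras.
\end{lemma}
\begin{proof}
Again let $\bbF=k$. Let $\fh$ be canonical in $\fg$. It is the common kernel of
the operators $\ad(x)_s$, $x\in\fh$, and these are restrictions of elements of
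$\ft_\one$ by Lemma~\ref{crit} and (\ref{point}). Hence $\fc(\fg)\subseteq\fh$.
Since the Lie algebra $\fh$ is nilpotent, $\fh\subseteq\fn(\fg)$. So $\fh$ is a
Cartan subalgebra of $\fn(\fg)$, and it is canonical there by
Lemma~\ref{crit}(b).

Conversely, let $\fh$ be canonical in $\fn(\fg)$. By the same argument and
Lemma~\ref{core}, $\fh\supseteq\fc(\fn(\fg))\supseteq\fc(\fg)$. Therefore the
Fitting null component of $\ad\fh$ in $\fg$ lies in $\fn(\fg)$, and so it equals
$\fh$. Thus $\fh$ is a Cartan subalgebra of $\fg$ satisfying
Lemma~\ref{crit}(b).
\end{proof}

Recall that a Lie algebra is {\it restrictable} if all derivations $\ad(x)^p$
are inner.

\begin{theorem}\label{main}
Let $\fg$ be a complete left-symmetric algebra over a field of characteristic
$p\ge0$.
\begin{itemize}
\item[\rm(a)] If $p\ne2,3$, then the Lie algebra $\fg$ is solvable and $\fg$ has
exactly one canonical Cartan subalgebra.
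\item[\rm(b)] If $p=2$ or $p=3$ and the Lie algebra $\fg$ is solvable or
restrictable, then $\fg$ has exactly one canonical Cartan subalgebra.
\end{itemize}
In both cases, if $p>0$, this subalgebra is the last term of the chain
\begin{equation}\label{chain}
\fg\supseteq\fn(\fg)\supseteq\fn(\fn(\fg))\supseteq\dots
\end{equation}
\end{theorem}
\begin{proof}
Let $p>0$. The only Cartan subalgebra of a nilpotent Lie algebra is the whole
algebra, and it satisfies Lemma~\ref{crit}(b). By Lemma~\ref{reduc}, it is
enough to prove that the last term of (\ref{chain}) is a nilpotent Lie algebra.
For this we may assume that $\bbF=k$. If $p>3$ then $\fg$ is solvable by
Theorem~\ref{solv}. So there are two cases.

Let $\fg$ be solvable. Replacing it by the last term of (\ref{chain}), we may
assume that $\fn(\fg)=\fg$, i.e., that $\ad\fc(\fg)$ consists of nilpotent
operators. Let $\fb$ be the last term of the lower central series, so that
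$[\fg,\fb]=\fb$. The adjoint action of $\fg$ on $\fg/\fb$ is strictly
triangular, hence so is the action of $\fp$. By (\ref{deriv}),
$\ft_\one\fg\subseteq\fb$, and therefore $\fg=\fc(\fg)+\fb$. Suppose that
$\fb\ne0$. Then $\fb/[\fb,\fb]\ne0$ by the solvability. On this space $\fb$ acts
trivially and $\fc(\fg)$ acts by nilpotent operators. Engel's theorem gives
$[\fg,\fb]\ne\fb$, a contradiction.

Let $\fg$ be restrictable. Then $\fp$ acts on $\rho(\fg)$ by inner derivations.
By (\ref{deriv}), each $T\in\ft_\one$ restricts on $\fg$ to $\ad(z)$ for some
$z$. As $T$ commutes with $\ft_\one$, we may replace $z$ by its component of
weight zero, which lies in $\fc(\fg)$. Then $T$ is both semisimple and nilpotent
on $\fn(\fg)$, so it vanishes there. Hence $\fn(\fg)=\fc(\fg)$, and this Lie
algebra is nilpotent by Lemma~\ref{core}.

It remains to consider $p=0$. For a fixed $n$, Lemma~\ref{crit}(b) turns the
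assertion (a) into a first order sentence in the language of fields. It holds in
algebraically closed fields of all characteristics $p>3$, hence in those of
characteristic $0$. The canonical Cartan subalgebra of $\fg\otimes k$, being
unique, is invariant under the Galois group of $k$ over $\bbF$. So it is defined
over $\bbF$.
\end{proof}

\begin{remark}\rm
By Lemma~\ref{crit}, the theorem says that exactly one Cartan subalgebra is
closed under the product. As in \cite{Gi}, the operators (\ref{canon}) are
derivations of the product, so the root decomposition is a grading of the
left-symmetric algebra $\fg\otimes k$.
\end{remark}

For a Cartan subalgebra $\fh$, let $\cA_\fh$ be the intersection of $\one+\fg$
with the Fitting null component of $\rho(\fh)$.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, $\cA_\fh$ is an affine subspace of
dimension $\dim\fh$, and $\one+\fg$ is the disjoint union of the sets $\cA_\fh$
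over all Cartan subalgebras $\fh$ of $\fg$.
\end{corollary}
\begin{proof}
The Fitting one component of $\rho(\fh)$ lies in $\fg$, so $\cA_\fh$ is not
empty. For $a\in\one+\fg$ define a product $*$ on $\fg$ by
$\rho(x*y)a=\rho(x)\rho(y)a$. The linear bijection $\one\mapsto a$,
$y\mapsto\rho(y)a$ of $\fg_\one$ intertwines its left multiplications with
$\rho$. Hence $*$ is a complete left-symmetric product with the same commutator.
By Lemma~\ref{crit}, $a\in\cA_\fh$ if and only if $\fh$ is canonical for $*$,
and then $\cA_\fh=a+\rho(\fh)a$. Now apply the theorem to $*$.
\end{proof}

Let $\bbF=k$ and $p>0$. Both representations $L$ and $\ad$ extend to $\fp$: the
first by the restriction to $\fg\subset\fg_\one$, the second by the commutation
with $\rho(\fg)\cong\fg$. For these extensions there are no exceptional primes.

\begin{proposition}\label{envel}
Let $\fg$ be a complete algebra over an algebraically closed field of any
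characteristic $p>0$. Exactly one Cartan subalgebra of $\fp$ has the same root
subspaces in $\fg$ for $L$ and for $\ad$. It is the centralizer of $\ft_\one$.
\end{proposition}
\begin{proof}
The Cartan subalgebras of $\fp$ are the centralizers of maximal tori, and the
semisimple parts of elements of such a centralizer form the torus
\cite[Chapter~2, Section~4]{SF}. So we have to find the maximal tori whose
elements satisfy the equality in (\ref{deriv}) for all $x\in\fg$. By
Theorem~\ref{tori}, $\ft_\one$ is one of them. Let a semisimple $T\in\fp$
satisfy this equality. Applying it to $\one$ we get $\rho(x)T\one=0$ for all
$x$. Hence $\fp$ annihilates $T\one$, so $T^2\one=0$. Thus $T\one=0$ and
$T\in\ft_\one$.
\end{proof}

\section{A converse and two examples}

If $p=0$ or $p>n$, then the completeness is necessary for the existence of a
canonical decomposition. This follows from the trace criterion of
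\cite{Hel,Gi,Se}; here is the argument. Let $\bbF=k$ and let $\fh$ be canonical.
The linear function $\Tr R(x)=\Tr L(x)-\Tr\ad(x)$ vanishes on $\fh$ by
(\ref{canon}) and on $[\fg,\fg]$ by (\ref{lrep}), hence on
$\fg=\fh+[\fg,\fg]$. The identity (\ref{lrep}) can be rewritten as
$[L(y),R(x)]=R(yx)-R(x)R(y)$. Multiplying by $R(x)^m$ and taking traces, we get
$$
\Tr\bigl(R(x)^{m+1}R(y)\bigr)=\Tr\bigl(R(x)^mR(yx)\bigr),\qquad m\ge0.
$$
By induction all these traces are zero. Newton's identities show that $R(x)$ is
nilpotent. Together with Theorem~\ref{main} this gives

\begin{corollary}
If $p=0$ or $p>\max(n,3)$, then a left-symmetric algebra has a canonical
decomposition if and only if it is complete.\qed
\end{corollary}

In the examples, $\bbF=k$ and $p$ is any prime. The first one shows that
Theorem~\ref{main} cannot be obtained by conjugating a given Cartan subalgebra.
Let $M$ have the basis $w_i$, $i\in\bbF_p$, and let $\fg=kh+ke+M$ with
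$$
he=e,\qquad hw_i=iw_i,\qquad ew_i=w_{i+1},
$$
all other products of basis vectors being zero. Then $[L(h),L(e)]=L(e)$ and $L$
vanishes on the Lie ideal $M$, so (\ref{lrep}) holds. Each $R(x)$ maps every
term of the chain $\fg\supset ke+M\supset M\supset0$ into the next one. Hence
$\fg$ is complete. Here $D(h)=L(h)$, $D(e)$ is a projection onto $M$, and
$D(w_i)=0$, so
$$
\fc(\fg)=kh,\qquad \fn(\fg)=kh+kw_0.
$$
The latter is the canonical Cartan subalgebra. On the other hand, the operator
$B=\ad(h+e)$ has the eigenvalues $0$ and $1$ on $\fg/M$ and satisfies $B^p-B=I$
on $M$. Therefore $k(h+e)$ is also a Cartan subalgebra. Thus the canonical one
does not have the least dimension, and it contains no regular element.

The second example shows that, without the completeness, both the uniqueness and
the solvability may fail even if $\Tr R=0$ and a canonical decomposition exists.
Let $\fg$ be the Lie algebra (\ref{block}) with $A=\bbF_p^2$ and
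$f(a,b)=\det(a,b)$. An injective additive map $d\colon A\to k$ defines an
invertible derivation $\delta X_a=d(a)X_a$ (cf.\ \cite{BKK}), and the well known
formula
$$
xy=\delta^{-1}[x,\delta y]
$$
gives a left-symmetric product whose commutator is (\ref{block}). Since
$\fg=[\fg,\fg]$, the Lie algebra is not solvable and $\Tr R=0$. For a line
$\ell\subset A$, let $\fh_\ell$ be the span of $X_a$, $a\in\ell$. Then
$\fh_\ell\fh_\ell=0$, and $\fh_\ell$ is a Cartan subalgebra because
$\ad(X_a)^pX_b=f(a,b)^pX_b$. It satisfies the condition (c) of
Lemma~\ref{crit}. So $\fg$ has at least $p+1$ canonical decompositions. It is
not complete: if $f(a,b)\ne0$, then $R(X_b)^pX_a$ is a nonzero multiple of
$X_a$.

\end{document}
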